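\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Sub}{\mathsf N}

\begin{document}

\title{On the largest subnorm of binary covering codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a binary code of length $n$ and covering radius $R$. Its subnorm is the least integer $N$ for which there is a partition $C=C_1\cup C_2$ with $d(x,C_1)+d(x,C_2)\le N$ for every word $x$. The subnormality conjecture asserts that the subnorm is at most $2R+1$. We determine, up to a constant factor, the radius at which this conjecture starts to fail. For large $n$ it holds for all codes with $R\le\frac16\sqrt{n/\log_2n}$, and it fails for every $R$ between $63\sqrt{n/\log_2n}$ and $n/2-50n/\log_2n$. We also find the bound that replaces $2R+1$ when $R/n$ tends to a small constant $\rho>0$: the largest subnorm is $(2\rho+\rho^2/2+\rho^3/2+O(\rho^4)+o(1))n$.
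\end{abstract}

\maketitle

\section{Introduction and main results}

Normal and subnormal codes entered the theory of covering codes in the 1980s. They are the codes to which the amalgamated direct sum and its variants apply, and these constructions account for many of the best known coverings of the Hamming space (see \cite[Chapter 4]{CHLL}). This paper determines for which covering radii subnormality is automatic, and how far from subnormal a code can be.

A code of length $n$ is a nonempty subset $C$ of $\F_2^n$. Its covering radius is $R=\max_x d(x,C)$, where $d$ is the Hamming distance. If $|C|\ge2$, the \emph{subnorm} of $C$ is
\[
\min_{C=C_1\cup C_2}\ \max_{x\in\F_2^n}\ \big(d(x,C_1)+d(x,C_2)\big),
\]
where the minimum runs over all partitions into two nonempty classes. The code is \emph{subnormal} if its subnorm is at most $2R+1$. It is \emph{normal} if this bound is achieved by splitting $C$ according to the value of one coordinate. For $R<n$, let $\Sub(n,R)$ denote the largest subnorm of a code of length $n$ and covering radius at most $R$. The subnormality conjecture says that all binary codes are subnormal (see \cite[Chapter 4]{CHLL}), that is,
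\begin{equation}\label{conj}
\Sub(n,R)\le 2R+1.
\end{equation}
The earlier results closest to ours are the following.
\begin{enumerate}
\item Normality and the amalgamated direct sum were introduced for linear codes. (Graham and Sloane, \cite{GS}, 1985)
\item Both notions were extended to nonlinear codes. It was conjectured that $K(n+2,R+1)\le K(n,R)$ for $R<n$, where $K(n,R)$ is the least size of a code of length $n$ and covering radius $R$. (Cohen, Lobstein and Sloane, \cite{CLS}, 1986)
\item There are nonlinear binary codes which are not normal. (Frankl, see \cite{KS}, 1987; further constructions are in \cite{vW,EGH})
\item Subnormality was introduced as a weaker property, which for an optimal code still gives the inequality in (2). Every binary code of covering radius one is subnormal. (Honkala, see \cite{Ho} and \cite[Chapter 4]{CHLL})
\item Over larger alphabets the analogue of the conjecture fails for the nontrivial perfect codes. (Lobstein and van Wee, \cite{LvW}, 1989)
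\end{enumerate}

We show that the least $R$ for which \eqref{conj} fails has order exactly $\sqrt{n/\log n}$. Moreover, \eqref{conj} fails for every radius from a constant multiple of this value up to $(\frac12-o(1))n$ (see Theorem \ref{threshold} and Corollary \ref{order}). If $R/n\to\rho\in(0,\frac12)$, then $\Sub(n,R)-2R$ grows linearly with $n$. Our upper and lower bounds for it agree through the third order in $\rho$, and give
\[
\Sub(n,R)=\Big(2\rho+\frac{\rho^2}{2}+\frac{\rho^3}{2}+O(\rho^4)+o(1)\Big)n
\]
(see Theorems \ref{upper} and \ref{linear}).

For the lower bounds we take a hypergraph which is not $2$-colourable and represent its vertices by words. The words of each edge lie at one common distance from a centre, and all other words lie farther from that centre. Lemma \ref{completion} turns such a configuration into a code by adding every word that is far from all centres. This last step follows the idea of Frankl's construction \cite{KS}, and geometric representations of non-$2$-colourable hypergraphs are familiar from the study of indecomposable coverings \cite{PTT}. The main difficulty lies in reaching the radius $\sqrt{n/\log n}$. There a centre of weight $O(R)$ has to single out an edge with about $R\log R$ vertices, whose words must together differ from the centre in every coordinate. The upper bounds come from random colourings, in the manner of Erd\H os and Lov\'asz \cite{EL}.

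\section{Preliminaries}

We write $\log$ for the logarithm to base $2$, $[a,b]$ for an interval of integers, and $B(x,r)$ for the set of words within distance $r$ of $x$. The support of a word is the set of coordinates where it equals $1$.

Let $q\ge8$ be a multiple of $4$, let $g\ge16^q$ be an integer, and put $s=gq$ and $h=2g$. We use the following objects.

\begin{enumerate}[1.]
\item A \emph{cell} is a pair $v=(i,j)\in[0,s-1]^2$. It lies in row $i$ and column $j$. Its \emph{tile} is $(\lfloor i/q\rfloor,\lfloor j/q\rfloor)$, its \emph{position} is $(i\bmod q,\,j\bmod q)$, and its \emph{level} is
\[
\ell(v)=\lfloor i/q\rfloor+\lfloor j/q\rfloor\in[0,h-1].
\]

\item A \emph{chain} is a set of pairs, possibly empty, which is totally ordered by the coordinatewise order. A \emph{crossing} is a chain of $s$ cells which has one cell in every row, or one cell in every column.

\item For $\kappa\in\{0,1\}$ and $\lambda\in[0,h-1]$, let
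\[
I_{\kappa,\lambda}=\{i\in[0,s-1]: i\equiv2\lambda+\kappa\pmod{2h}\}.
\]
These sets partition $[0,s-1]$, and each has $q/4$ elements.

\item For $\kappa\in\{0,1\}$ and $v=(i,j)$, we fix a two-element set
\[
\Lambda_\kappa(v)\subset[0,h-1]\setminus\{\ell(v)\}
\]
as follows. First take every $\lambda\ne\ell(v)$ for which $i$ or $j$ belongs to $I_{\kappa,\lambda}$. There are at most two such $\lambda$. Then fill the set up to size two with residues modulo $h$ of $i+j$, $i+j+1$, $i+j+2$. This is possible because at least two of these residues differ from $\ell(v)$.
\end{enumerate}

\begin{prop}\label{cross}
Crossings have the following properties.
\begin{enumerate}[i.]
\item Every $2$-colouring of the cells has a monochromatic crossing.
\item The cells of a crossing which have a given level all have the same tile, and there are at most $q$ of them.
\item For every crossing $E$ and all $\kappa,\lambda$, there is a $v\in E$ with $\lambda\in\Lambda_\kappa(v)$.
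\item For every crossing $E$ there is a $\kappa=\kappa(E)$ such that, for each $\lambda$, some $v\in E$ satisfies $\lambda\notin\Lambda_\kappa(v)\cup\{\ell(v)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
i. Start at $(0,0)$. Move from $(i,j)$ to $(i+1,j)$ if $(i,j)$ is red, and to $(i,j+1)$ if it is blue. Stop when one coordinate reaches $s$. The visited cells form a chain. If the first coordinate reaches $s$, then each row has been left exactly once, from a red cell, so the visited red cells form a crossing. Otherwise the visited blue cells do.

\smallskip
In the rest of the proof we assume that $E$ has one cell in every column. The other case is symmetric.

\smallskip
ii. Both coordinates of the tile are nondecreasing along $E$, so their sum determines them. The cells of one tile occupy only $q$ columns.

\smallskip
iii. The set $I_{\kappa,\lambda}$ contains two numbers, which differ by at least $2h\ge q$. The cells of $E$ in these two columns have different tiles, and hence different levels by ii. One of them, say $v$, has $\ell(v)\ne\lambda$. Then $\lambda\in\Lambda_\kappa(v)$.

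\smallskip
iv. Choose $\kappa$ so that at least $s/2$ cells $(i,j)\in E$ have $i\not\equiv\kappa\pmod2$. Let $v=(i,j)$ be such a cell, and suppose that $\lambda\in\Lambda_\kappa(v)\cup\{\ell(v)\}$. Since $i\notin I_{\kappa,\lambda}$, one of the following holds:
\[
\ell(v)=\lambda,\qquad j\in I_{\kappa,\lambda},\qquad i+j\equiv\lambda,\ \lambda-1\text{ or }\lambda-2\pmod h.
\]
The first condition holds for at most $q$ cells of $E$, and the second for $q/4$ cells. The sums $i+j$ are distinct on $E$ and lie in $[0,hq-1]$, so the third holds for at most $3q$ cells. As $17q/4<gq/2=s/2$, the assertion follows.
\end{proof}

We also need three classical results. The first two can be found in \cite{AS}.

\begin{lem}\label{tools}
\noindent
\begin{enumerate}[i.]
\item \textup{(Local lemma.)} Consider finitely many events, each of probability at most $P$, and each mutually independent of all but at most $D$ of the others. If $eP(D+1)\le1$, then with positive probability none of them occurs.
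\item \textup{(Hoeffding's inequality.)} Let $Y$ be a sum of $n$ independent random variables with values in $\{0,1\}$, and let $\tau>0$. Then each of the events $Y\ge\mathbb EY+\tau$ and $Y\le\mathbb EY-\tau$ has probability at most $\exp(-2\tau^2/n)$.
\item \textup{(Ramsey's theorem \cite{Ra}.)} For every $k\ge2$ there is an $M$ such that, in every $2$-colouring of the $(k-1)$-subsets of $[1,M]$, some $k$-subset has all its $(k-1)$-subsets of the same colour.
\end{enumerate}
\end{lem}

\section{On non-$2$-colourable configurations in $\F_2^n$}

This section contains our two constructions. The first is for small radii, and the second is for radii proportional to $n$.

\begin{defi}
Let $a,R,\delta$ be nonnegative integers. An $(a,R,\delta)$-configuration of length $n$ is a pair $(W,X)$ of nonempty subsets of $\F_2^n$ such that
\begin{enumerate}
\item[\textup{(C1)}] there are $2R+\delta$ coordinates on which every word of $X$ is zero;
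\item[\textup{(C2)}] $d(y,W)\le R$ for every word $y$ with $d(y,X)\le\delta$;
\item[\textup{(C3)}] for every $2$-colouring of $W$ there is an $x\in X$ such that $d(x,W)\ge a$ and $W\cap B(x,R+\delta)$ is monochromatic.
\end{enumerate}
The words of $X$ are called centres.
\end{defi}

\begin{thm}\label{grid}
Let $q\ge8$ be a multiple of $4$ and let $g\ge16^q$. If
\[
R\ge18g\qquad\text{and}\qquad 8g^2+2R+1\le n\le g^2q,
\]
then there is an $(R,R,1)$-configuration of length $n$.
\end{thm}

\begin{proof}
We keep the notation of Section 2. Let $\mathcal P$ be the set of chains in $[0,q-1]^2$. There are $\binom{2q-2}{q-1}$ maximal chains, each with $2q-1$ elements. Hence $|\mathcal P|\le16^q\le g$.

\smallskip\noindent
{\bf Step 1. The coordinates.}
For each $\kappa\in\{0,1\}$ and $\lambda\in[0,h-1]$ take a block $M_{\kappa,\lambda}$ of $g+|\mathcal P|\le2g$ coordinates, labelled by the elements of $[0,g-1]$ and of $\mathcal P$. These $4g$ disjoint blocks use at most $8g^2$ coordinates. The set $Z$ of remaining coordinates satisfies
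\[
2R+1\le|Z|\le g^2q=sg.
\]
Split $Z$ into sets $Z_0,\dots,Z_{s-1}$, possibly empty, each of size at most $g$.

\smallskip\noindent
{\bf Step 2. The words.}
For a cell $v=(i,j)$ we define a word $c_v$. On $M_{\kappa,\lambda}$ it is given by these rules.
\begin{enumerate}[(a)]
\item If $\lambda=\ell(v)$, then $c_v$ has ones exactly at the coordinate labelled $\lfloor i/q\rfloor$ and at the coordinates labelled by chains containing the position of $v$.
\item If $\lambda\in\Lambda_\kappa(v)$, then $c_v$ is $1$ on the whole block.
\item Otherwise $c_v$ is $0$ on the whole block.
\end{enumerate}
Next, let $c_v$ be $1$ on $Z_i\cup Z_j$. We have now placed at most $6\cdot2g+2g=14g$ ones. Put $w=R-4g+12$, so that $14g\le w\le|Z|$. Choose the other entries of $c_v$ on $Z$ in any way that makes its weight exactly $w$. Let $W$ be the set of all $c_v$.

\smallskip\noindent
{\bf Step 3. The centres.}
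Let $E$ be a crossing, and let $\kappa=\kappa(E)$ be as in Proposition \ref{cross}.iv. The centre $x_E$ has two ones in each of the $h$ blocks $M_{\kappa,\lambda}$, and is zero elsewhere. Suppose that $E$ has cells of level $\lambda$. By Proposition \ref{cross}.ii they have a common tile $(t,\lambda-t)$, so their positions form a chain $P\in\mathcal P$. We put the two ones at the coordinates labelled $t$ and $P$. If $E$ has no cell of level $\lambda$, we put them at the coordinates labelled $0$ and $\varnothing$.

Let $X$ be the set of all $x_E$. Every centre is zero on $Z$, which gives (C1).

\smallskip\noindent
{\bf Step 4. The distances.}
Let $v$ be any cell. The supports of $c_v$ and $x_E$ have exactly four common coordinates in the two blocks $M_{\kappa,\lambda}$ with $\lambda\in\Lambda_\kappa(v)$. Any other common coordinate lies in $M_{\kappa,\ell(v)}$. Let $\epsilon\in\{0,1,2\}$ be the number of common coordinates in that block. Then $\epsilon=2$ if and only if some cell of $E$ has the same tile and the same position as $v$, that is, if and only if $v\in E$. Since $x_E$ has weight $4g$,
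\[
d(x_E,c_v)=w+4g-2(4+\epsilon)=R+4-2\epsilon.
\]
Therefore
\begin{equation}\label{dist}
d(x_E,c_v)=R\ \text{ if }v\in E,\qquad d(x_E,c_v)\ge R+2\ \text{ if }v\notin E.
\end{equation}
A $2$-colouring of $W$ gives each cell $v$ the colour of $c_v$. So (C3) follows from \eqref{dist} and Proposition \ref{cross}.i.

\smallskip\noindent
{\bf Step 5. The neighbours of a centre.}
We claim that for each coordinate there is a $v\in E$ such that $c_v$ and $x_E$ differ there.

On $Z$ the centre is zero. Since $E$ meets every row or every column, each $Z_i$ lies in the support of some $c_v$ with $v\in E$. At a block coordinate where $x_E$ is $0$, use Proposition \ref{cross}.iii and rule (b). At a block coordinate where $x_E$ is $1$, use Proposition \ref{cross}.iv and rule (c). This proves the claim.

By \eqref{dist}, every neighbour of $x_E$ is thus at distance $R-1$ from some word of $W$, and $x_E$ itself is at distance $R$ from $W$. This gives (C2).
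\end{proof}

In the second construction the centres lie at distance less than $R$ from $W$, and $\delta$ is proportional to $n$.

\begin{thm}\label{ramsey}
Let $0<\alpha<\rho<\frac12$ and $0<\theta<1$, and put
\[
\beta=\alpha+2(1-\theta)\alpha(1-\alpha)(1-2\alpha).
\]
Let $p>0$ satisfy
\begin{equation}\label{conds}
\alpha+p(1-2\alpha)<\rho,\qquad 2\rho+p<\theta,\qquad \rho+p<\beta.
\end{equation}
If $R=R(n)$ and $R/n\to\rho$, then for all large $n$ there is an $(a,R,\lfloor pn\rfloor)$-configuration of length $n$ with $a=\alpha n+O(1)$.
\end{thm}

\begin{proof}
Choose $k\ge2$ with
\begin{equation}\label{kchoice}
\alpha+p(1-2\alpha)+k^{-1/2}<\rho,
\end{equation}
and take $M$ from Lemma \ref{tools}.iii. Below, $S$ runs over the $k$-subsets of $[1,M]$ and $T$ runs over its $(k-1)$-subsets. The implied constants do not depend on $n$.

Take a finite probability space $\Omega$ carrying independent random bits $\zeta$, $\xi_i$ for $i\in[1,M]$, and $\eta_T$ for all $T$. The bit $\zeta$ equals $1$ with probability $\theta$, and each of the other bits equals $1$ with probability $\alpha$. Define functions from $\Omega$ to $\F_2$ by
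\[
x_S=\begin{cases}\sum_{i\in S}\xi_i,&\text{if }\zeta=0,\\ 0,&\text{if }\zeta=1,\end{cases}
\qquad
c_T=\begin{cases}\sum_{i\in T}\xi_i,&\text{if }\zeta=0,\\ \eta_T,&\text{if }\zeta=1.\end{cases}
\]
Distribute the $n$ coordinates among the points of $\Omega$ so that each $\omega$ receives $n\Pr(\omega)+O(1)$ of them. Every function on $\Omega$ then becomes a function of the coordinates. In particular, $x_S$ and $c_T$ become words. Let $X$ consist of the $x_S$, let $W$ consist of the $c_T$, and put $\delta=\lfloor pn\rfloor$.

All centres vanish on the $\theta n+O(1)$ coordinates with $\zeta=1$. So the second inequality of \eqref{conds} gives (C1).

By independence,
\[
\Pr(x_S\ne c_T)=\theta\alpha+(1-\theta)\,\frac{1-(1-2\alpha)^{|S\triangle T|}}2.
\]
We have $|S\triangle T|=1$ if $T\subset S$, and $|S\triangle T|\ge3$ otherwise. Hence
\[
d(x_S,c_T)=\alpha n+O(1)\ \text{ if }T\subset S,\qquad d(x_S,c_T)\ge\beta n-O(1)\ \text{ otherwise}.
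\]
By the third inequality of \eqref{conds}, for large $n$ we have
\[
W\cap B(x_S,R+\delta)=\{c_T:T\subset S\}.
\]
Thus Lemma \ref{tools}.iii gives (C3), with $a=\min_Sd(x_S,W)=\alpha n+O(1)$.

To prove (C2), fix $S$. Let $f$ be the proportion of the $k$ sets $T\subset S$ for which $c_T\ne x_S$, viewed as a function on $\Omega$. Given either value of $\zeta$, these $k$ events are independent and have probability $\alpha$. So $f$ has mean $\alpha$ and variance $\alpha(1-\alpha)/k$, and $\mathbb E|f-\alpha|\le\frac12k^{-1/2}$.

Let $y$ differ from $x_S$ on a set $J$ of at most $\delta$ coordinates. Changing the coordinate $j$ changes the average distance to the words $c_T$, $T\subset S$, by $1-2f(j)$. Therefore
\[
\begin{aligned}
\frac1k\sum_{T\subset S}d(y,c_T)&=\alpha n+\sum_{j\in J}\big(1-2f(j)\big)+O(1)\\
&\le\alpha n+(1-2\alpha)|J|+2\sum_{j=1}^n|f(j)-\alpha|+O(1)\\
&\le\big(\alpha+p(1-2\alpha)+k^{-1/2}\big)n+O(1).
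\end{aligned}
\]
By \eqref{kchoice} this is at most $R$ for large $n$. Hence $d(y,W)\le R$.
\end{proof}

\section{On the bounds of $\Sub(n,R)$}

Both lower bounds pass from configurations to codes through the next lemma.

\begin{lem}\label{completion}
If there is an $(a,R,\delta)$-configuration of length $n$, then there is a code of length $n$ whose covering radius lies in $[a,R]$ and whose subnorm is at least $a+R+\delta+1$.
\end{lem}

\begin{proof}
Let $(W,X)$ be the configuration, let $Z$ be the set of coordinates in (C1), and put
\[
C=W\cup\{z\in\F_2^n:d(z,X)>R+\delta\}.
\]
We show that $d(y,C)\le R$ for every word $y$. By (C2) we may assume that $d(y,X)>\delta$. If $y$ has at least $R$ zeros in $Z$, change $R$ of them to ones. This increases the distance to every centre by $R$, so the new word lies in $C$. Otherwise $y$ has at least $R+\delta+1$ ones in $Z$, and $y$ itself lies in $C$.

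Now let $C=C_1\cup C_2$ be a partition. It induces a $2$-colouring of $W$, for which we choose $x$ as in (C3). The set $C\cap B(x,R+\delta)$ equals $W\cap B(x,R+\delta)$. It is nonempty by (C2), and it lies in one class, say $C_1$. Hence
\[
d(x,C_1)=d(x,C)=d(x,W)\ge a\qquad\text{and}\qquad d(x,C_2)\ge R+\delta+1.\qedhere
\]
\end{proof}

\begin{thm}\label{threshold}
\noindent
\begin{enumerate}[1)]
\item If $R\ge1$ and $n\ge28R^2\log(n+1)$, then $\Sub(n,R)\le2R+1$.
\item Let $n$ be sufficiently large. For every integer $R$ with
\[
63\sqrt{\frac n{\log n}}\le R\le\frac n2-\frac{50n}{\log n},
\]
there is a code of length $n$ and covering radius exactly $R$ which is not subnormal.
\end{enumerate}
\end{thm}

\begin{proof}
1) Let $C$ have covering radius at most $R$. For a word $x$ put $a=d(x,C)$ and
\[
A_x=C\cap B(x,2R+1-a).
\]
It suffices to colour $C$ with two colours so that no $A_x$ is monochromatic.

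Let $U$ be the set of coordinates in which some word of $A_x$ differs from $x$. Suppose that $|U|<n-R$. Then we can form a word $y$ by changing $R+1-a$ coordinates of $x$ outside $U$. For $c\in A_x$ we get
\[
d(y,c)=d(x,c)+R+1-a\ge R+1.
\]
For $c\in C\setminus A_x$ the triangle inequality gives
\[
d(y,c)\ge(2R+2-a)-(R+1-a)=R+1.
\]
This is impossible, so $|U|\ge n-R$. Each word of $A_x$ contributes at most $2R+1$ coordinates to $U$. Thus
\[
|A_x|\ge\frac{n-R}{2R+1}\ge3+(4R+2)\log(n+1),
\]
where the last step uses $R+3(2R+1)\le10R^2$ and $(2R+1)(4R+2)\le18R^2$.

Colour the codewords independently and uniformly at random. Then $A_x$ is monochromatic with probability at most $P=\frac14(n+1)^{-(4R+2)}$. The sets $A_x$ and $A_{x'}$ are disjoint when $d(x,x')>4R+2$, and a ball of radius $4R+2$ has at most $(n+1)^{4R+2}$ words. So Lemma \ref{tools}.i applies with $eP(D+1)\le e/4$, and it yields the colouring.

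\smallskip
2) Put
\[
q=4\Big\lfloor\frac{\log n}{48}\Big\rfloor,\qquad g=\Big\lceil\sqrt{n/q}\,\Big\rceil=(1+o(1))\sqrt{\frac{12n}{\log n}}.
\]
For large $n$ we have $q\ge8$, $16^q\le n^{1/3}\le g$ and $n\le g^2q$. Since $18\sqrt{12}<63$, we have $R\ge18g$. Since $8g^2=(96+o(1))n/\log n$, we have $8g^2+2R+1\le n$. By Theorem \ref{grid} and Lemma \ref{completion}, there is a code with covering radius $R$ and subnorm at least $2R+2$.
\end{proof}

\begin{cor}\label{order}
Let $R_0(n)$ be the least covering radius of a binary code of length $n$ which is not subnormal. For all sufficiently large $n$,
\[
\frac16\sqrt{\frac n{\log n}}<R_0(n)\le\Big\lceil63\sqrt{\frac n{\log n}}\,\Big\rceil.
\]
\end{cor}

\begin{proof}
The only code of covering radius $0$ is $\F_2^n$, and splitting it by parity shows that it is subnormal. For positive radii apply Theorem \ref{threshold}, noting that $28\log(n+1)\le36\log n$ for large $n$.
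\end{proof}

We turn to the size of $\Sub(n,R)-2R$, beginning with an upper bound.

\begin{thm}\label{upper}
Let $n\ge3$ and $\tau=\sqrt{n\ln n}$. If $R+\tau\le n/2$, then
\[
\Sub(n,R)\le2R+\frac n2\Big(1-\sqrt{1-\frac{2R}n}\,\Big)^2+\frac{2n\tau}{n-2R}.
\]
\end{thm}

\begin{proof}
Let $C$ have covering radius at most $R$. For a word $x$ put
\[
a=d(x,C),\qquad p=\frac{R-a+\tau}{n-2a},\qquad b=R+pn+\tau.
\]
Note that $0<p\le\frac12$. We claim that $B(x,b)$ contains at least $n+2$ codewords.

Suppose not. Form $y$ by changing each coordinate of $x$ independently with probability $p$. For every $c\in C$,
\[
\mathbb E\,d(y,c)=pn+(1-2p)\,d(x,c)\ge pn+(1-2p)a=R+\tau.
\]
By Lemma \ref{tools}.ii, with probability at least $1-(n+2)/n^2>0$ we have both $d(x,y)<pn+\tau$ and $d(y,c)>R$ for all $c\in C\cap B(x,b)$. Every other codeword is then at distance more than $b-pn-\tau=R$ from $y$. This contradiction proves the claim.

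In a uniformly random $2$-colouring of $C$, each of the $2^n$ sets $C\cap B(x,b)$ is monochromatic with probability at most $2^{-n-1}$. So in some colouring none of them is, and the subnorm of $C$ is at most $\max_x(a+b)$. Now
\[
a+b=2R+\frac{2a(R-a)}{n-2a}+\tau\Big(1+\frac n{n-2a}\Big).
\]
The last term is at most $2n\tau/(n-2R)$. With $u=1-2a/n$ and $z=1-2R/n$, the middle term equals
\[
\frac n2\Big(1+z-u-\frac zu\Big)\le\frac n2\big(1-\sqrt z\big)^2.\qedhere
\]
\end{proof}

\begin{thm}\label{linear}
Let $0<\rho<\frac12$, and let $R=R(n)$ satisfy $R/n\to\rho$.
\begin{enumerate}[1)]
\item We have $\liminf_{n\to\infty}\Sub(n,R)/n>2\rho$.
\item As $\rho\to0$, both $\liminf_{n\to\infty}\Sub(n,R)/n$ and $\limsup_{n\to\infty}\Sub(n,R)/n$ are
\[
2\rho+\frac{\rho^2}2+\frac{\rho^3}2+O(\rho^4),
\]
with an absolute implied constant.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\alpha,\theta,\beta$ be as in Theorem \ref{ramsey}, and put $p_0=(\rho-\alpha)/(1-2\alpha)$. Suppose that
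\begin{equation}\label{p0}
2\rho+p_0<\theta\qquad\text{and}\qquad\rho+p_0<\beta.
\end{equation}
Then \eqref{conds} holds for every $p$ with $0<p<p_0$. Apply Theorem \ref{ramsey} and Lemma \ref{completion}, and let $p$ tend to $p_0$. We obtain
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac{\Sub(n,R)}n\ge\alpha+\rho+p_0=2\rho+\frac{2\alpha(\rho-\alpha)}{1-2\alpha}.
\end{equation}

1) Fix $\theta$ with $2\rho<\theta<1$. As $\alpha$ increases to $\rho$, the number $p_0$ tends to $0$, while $\beta$ tends to a limit larger than $\rho$. So \eqref{p0} holds for some $\alpha<\rho$, and \eqref{lower} gives the assertion.

\smallskip
2) Let $\rho$ be small, and take $\theta=3\rho$ and $\alpha=\rho/2+2\rho^2$. Then
\[
p_0=\frac\rho2-\frac32\rho^2+O(\rho^3)
\]
and
\[
\beta=3\alpha-6\alpha^2-6\rho\alpha+O(\rho^3)=\frac32\rho+\frac32\rho^2+O(\rho^3).
\]
Hence \eqref{p0} holds, and the right side of \eqref{lower} is
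\[
2\rho+\frac{\rho^2/2-8\rho^4}{1-\rho-4\rho^2}=2\rho+\frac{\rho^2}2+\frac{\rho^3}2+O(\rho^4).
\]
In the other direction, Theorem \ref{upper} gives
\[
\limsup_{n\to\infty}\frac{\Sub(n,R)}n\le2\rho+\frac12\big(1-\sqrt{1-2\rho}\,\big)^2=2\rho+\frac{\rho^2}2+\frac{\rho^3}2+O(\rho^4).\qedhere
\]
\end{proof}

\begin{rem}
By Theorem \ref{linear}, the conjecture \eqref{conj} cannot be repaired by replacing $2R+1$ with $(2+o(1))R$, even if $R/n$ is confined to an arbitrarily small fixed interval in $(0,\frac12)$.
\end{rem}

\section{Concluding remarks}

The codes in Lemma \ref{completion} are not designed to be linear or of minimal size. Our results therefore do not decide whether every binary linear code is subnormal, or whether $K(n+2,R+1)\le K(n,R)$ for all $R<n$. Also, since Theorem \ref{ramsey} uses Ramsey's theorem, it needs $n$ to be very large in terms of $n/R$.

\medskip\noindent
{\bf Open problem.} {\sl Let $\frac12<\gamma<1$ and $R=\lfloor n^\gamma\rfloor$. Is it true that
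\[
\Sub(n,R)=2R+\Big(\frac12+o(1)\Big)\frac{R^2}n\,?
\]}

\end{document}
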